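\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Hm}{\mathcal{H}^{\mathrm{mem}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\medskip\noindent\textbf{proof:} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{Membrane-Nets and the Douglas--Reutter State Sum: a Short Proof of their Equivalence by Cutting Foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Reisch recently proved that the state space assigned to a closed 3-manifold by the Douglas--Reutter state sum of a spherical (pre)fusion 2-category is canonically isomorphic to a space of membrane-nets, and that the cylinder projector factors into projectors built from higher Kirby colors. We give a shorter proof of both statements. We write down the inverse isomorphism, which cuts an arbitrary foam along the simplices of a triangulation, and prove one identity about it: on the star of a simplex, cutting is adjoint to evaluation. This identity reduces to a computation on a 2-sphere. From it we deduce that the inverse is well defined, that it computes the cylinder projector, and that the isomorphism commutes with changes of triangulation. The proof needs no handle-slide identities and no list of the ways in which a foam can cross a simplex.}

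\keywords{Topological Field Theories, Higher Categories, Skein theory}

\begin{document}
\maketitle

\section{Introduction}

\subsection{General motivation}

There are two standard ways to obtain the state spaces of a TQFT from categorical data. A state sum gives them as images of projectors on finite-dimensional lattice spaces, but it needs a triangulation. Skein theory gives them as spaces of diagrams modulo local relations. This needs no auxiliary choice, but the size of the result is not evident. A comparison theorem gives each description the advantages of the other.

\subsubsection{Dimension 3}

For a spherical fusion category the state sum is that of Turaev--Viro and Barrett--Westbury \cite{TV92,BW96}, and the skein spaces are the string-net spaces of Levin and Wen \cite{LW05}. Kirillov \cite{Kir11} proved that they agree. He identifies the lattice space with the string-net space of a punctured surface, then fills each puncture by sliding strands across a Kirby-colored loop. A related statement, due to Kong \cite{Kon14} and proved in \cite[Theorem 2.9]{GHK24}, is that on a disk the product of the plaquette projectors is, up to normalization, the evaluation map followed by its adjoint.

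\subsubsection{Dimension 4}

Douglas and Reutter \cite{DR18} defined a 4-dimensional state sum for every spherical prefusion 2-category, and related lattice Hamiltonians appear in \cite{XLLC21,CJLC26}. In the Crane--Yetter case the state spaces were compared with skein modules by Tham \cite{Tha21}. Walker \cite{Wal06,Wal21} works in the opposite direction and in every dimension. He starts from skein modules, builds a path integral by induction on handles, proves its invariance under handle slides and cancellations, and recovers state sums from it.

Reisch \cite{Rei26} proved the comparison theorem for the Douglas--Reutter state sum, together with an explicit factorization of the cylinder projector. That proof follows Kirillov's plan. It establishes six properties of two higher Kirby colors and uses them in three transparency lemmas, which remove the triangles, edges and vertices of the triangulation in turn. It then matches the resulting projectors with the state sum by a sequence of surgeries on 3-dimensional diagrams. Compatibility with Pachner moves is a separate computation.

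\subsection{Introduction to this paper}

Let $M$ be a closed oriented 3-manifold with a triangulation $\Delta$. Drawing a lattice state on the dual cell complex gives a map $\pi_\Delta$ from the lattice space $H(M,\Delta)$ to the membrane-net space $\Hm(M)$. We construct a map $T$ in the other direction and prove
\begin{equation}
\pi_\Delta\circ T=\mathrm{id},\qquad T\circ\pi_\Delta=U_{\Delta\Delta},
\end{equation}
where $U_{\Delta\Delta}$ is the cylinder projector. The map $T$ inserts a resolution of the identity along every simplex, an operation we call \emph{cutting}. The first equation then holds by construction. Reisch's factorization is the second equation, with the cuts along vertices written separately from the others.

The only substantial step is the \emph{star lemma}, which says that cutting a foam inside the star of a simplex sees only the value of the foam in that star. Its proof is short because the double of the star of a vertex is a suspension, so that a foam in it can be read as a diagram on a 2-sphere. Open stars cover $M$, so the lemma makes $T$ well defined. A Pachner move creates the star of a simplex, so the same lemma handles all Pachner moves.

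\emph{\textbf{Relation to earlier work.}} The theorem, the membrane-net spaces and the Kirby colors are due to Reisch, but no lemma of \cite{Rei26} is used in our proof. The star lemma is a 2-categorical counterpart of the statement from \cite{Kon14,GHK24} recalled above, and its planar step is a cell cancellation of the kind used in \cite{BK10,Wal21}. Reducing skein relations to small balls is also a known device \cite{MW12}. What we add is the explicit inverse, the reduction of its one essential property to a planar computation, and a short trace argument for the removal of a Kirby loop.

\subsection{Organization}

Section \ref{sec:bg} fixes conventions, states the standing assumptions and proves three removal rules. Section \ref{sec:main} defines the cuts and proves the star lemma, then derives from it the inverse map, canonicity and the theorem.

\section{Background: fusion 2-categories and their state sums}\label{sec:bg}

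\subsection{Fusion 2-categories}

Throughout, $\C$ is a spherical prefusion 2-category over $\mathbb{C}$ \cite{DR18}; spherical fusion 2-categories are a special case. We write $\Box$, $\circ$ and $\cdot$ for the monoidal, horizontal and vertical products. The Hom categories are finite semisimple, and every 1-morphism $f$ has a two-sided adjoint $f^*$. Every object $X$ is a finite direct sum of simple objects, so $1_X\cong\bigoplus_j\iota_j\circ\rho_j$ where each $\rho_j$ has simple target. Sums over objects and 1-morphisms run over fixed representatives of the finitely many classes of simples.

\subsubsection{The graphical calculus}

A \emph{foam} in an oriented 3-manifold is a stratified 2-complex whose cooriented \emph{sheets}, \emph{wires} and \emph{nodes} are labeled by objects, 1-morphisms and 2-morphisms. It meets a transverse surface in a \emph{net}. We use the following rules.
\begin{itemize}
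\item[(G1)] A foam in a ball with boundary net $\gamma$ has a \emph{value} in a finite-dimensional space $V(\gamma)$ of 2-morphisms. Every vector of $V(\gamma)$ is the value of a foam with one node. The value is linear in node labels, is invariant under isotopy rel boundary, and depends on the part of the foam in a smaller ball only through the value of that part. Parallel sheets may be read as their product and parallel wires as their composite. It does not matter which sheets at a wire, or which wires at a node, are read as incoming.
\item[(G2)] A foam $G$ in $S^3$ has a value $\langle G\rangle\in\mathbb{C}$, computed in the complement of any point off $G$. Gluing two balls gives a nondegenerate pairing of $V(\gamma)$ with the space of the mirror net. This is the trace pairing $\langle\alpha,\beta\rangle=\Tr(\alpha\cdot\beta)$.
\end{itemize}

\noindent\textbf{Remark: status of the calculus.} These rules are the standing assumptions on which the membrane-net spaces of \cite{Rei26} are defined, and we adopt them in the same way. The calculus is developed in \cite{BMS24,DR18}. In \cite{BMS24} isotopy invariance is established for certain classes of diagrams, in part subject to a conjecture on PL isotopies. We do not revisit these foundations.

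\subsubsection{Traces and dimensions}

Put $\dim f=\Tr(1_f)=\dim f^*$ and $\dim A=\dim 1_A$. These numbers are nonzero for simple $f$ and $A$. Two simple objects lie in the same \emph{component} if there is a nonzero 1-morphism between them, and $n(A)$ is the number of classes of simples in the component of $A$. The global dimension $\dim\End A=\sum_{f:A\to A}(\dim f/\dim A)^2$ is nonzero and constant on components. Finally,
\begin{equation}
d(A)=n(A)\,\dim A\,\dim\End A,\qquad \dim\C=\sum_{\text{components }[A]}\frac{1}{\dim\End A}\neq0 .
\end{equation}
All of this is in \cite{DR18}.

For $f:X\to A$, let $o_f\in\End(1_X)$ be a loop labeled $f$, with $X$ outside and $A$ inside. If $X$ is simple then $o_f$ is a scalar, and taking traces shows that this scalar is $\dim f/\dim X$.

\subsubsection{Removal rules}

A sum over $\alpha$ runs over a basis, and $\bar\alpha$ denotes the dual basis for the trace pairing. Thus
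\begin{equation}\tag{R0}
\langle x,y\rangle=\sum_\alpha\langle x,\bar\alpha\rangle\,\langle\alpha,y\rangle .
\end{equation}
The next three identities remove a pair of nodes, a loop and a sphere. They are known \cite{DR18,Rei26}, and we prove them here.

\paragraph{Removal lemma} \emph{For every 1-morphism $g$ and every object $X$, simple or not,}
\begin{align}
\sum_f\dim f\sum_{\alpha:g\Rightarrow f}\bar\alpha\cdot\alpha&=1_g,\tag{R1}\\
\sum_A\sum_{f:X\to A}\frac{\dim f}{d(A)}\;o_f&=1_{1_X},\tag{R2}\\
\frac1{\dim\C}\sum_A\frac{\dim A}{d(A)}&=1.\tag{R3}
\end{align}

\pf By additivity it suffices to check (R1) for simple $g$, where we may take $\alpha=1_g$ and $\bar\alpha=1_g/\dim g$. Rule (R3) is the definition of $\dim\C$.

For (R2), let $A,A'$ be simple, let $g:X\to A'$, and put $c(A,A')=\sum_{h:A\to A'}\dim(h)^2$. Expanding into simples and using $\Hom(h,g\circ f^*)\cong\Hom(f,h^*\circ g)$ gives
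\begin{equation}\label{count}
\sum_{f:X\to A}\dim f\,\dim(g\circ f^*)=\sum_{h:A\to A'}\dim h\,\dim(h^*\circ g)=\frac{c(A,A')}{\dim A'}\,\dim g .
\end{equation}
The last step removes the $h$-loop from the simple sheet $A'$.

If $A$ and $A'$ lie in the same component, take $X=A$ and $g$ simple. Removing the $f$-loop on the left of \eqref{count} gives $c(A,A')/\dim A'=c(A,A)/\dim A=d(A)/n(A)$. If they do not, then $c(A,A')=0$.

Now let $X$ be arbitrary and let $z$ be the left side of (R2). Since $\Tr(1_g\circ o_f)=\dim(g\circ f^*)$, dividing \eqref{count} by $d(A)$ and summing over $A$ gives $\Tr(1_g\circ z)=\dim g$. For simple $g$ the 2-morphism $1_g\circ z$ is a scalar, so it equals $1_g$. By additivity $1_{\rho_j}\circ z=1_{\rho_j}$ for every $j$, and $1_X\cong\bigoplus_j\iota_j\circ\rho_j$ gives $z=1_{1_X}$. \done

\subsection{The path integral}

Triangulations carry an order on their vertices. A \emph{labeling} $\Gamma$ assigns a simple object to each edge and a simple 1-morphism $[01]\Box[12]\to[02]$ to each triangle. The \emph{weights} of a vertex $v$, an edge $e$ and a triangle $s$ are
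\begin{equation}
w(v)=\frac1{\dim\C},\qquad w(e)=\frac1{d(\Gamma(e))},\qquad w(s)=\dim\Gamma(s).
\end{equation}
The dual cells draw a net on the boundary of each tetrahedron $\kappa$, and we write $V(\Gamma,\kappa)$ for its space. The lattice space of a closed oriented 3-manifold $M$ with triangulation $\Delta$ is
\begin{equation}
H(M,\Delta)=\bigoplus_\Gamma\bigotimes_{\kappa}V(\Gamma,\kappa).
\end{equation}
We call a pure tensor a \emph{lattice state} and identify it with a foam on the dual 2-skeleton of $\Delta$. The 10j symbol of a labeled pentachoron is the value of the foam dual to its boundary.

A triangulated 4-dimensional cobordism, possibly pinched, gives a linear map between lattice spaces. Its matrix elements are sums, over interior labels and over dual bases on interior tetrahedra, of the product of the 10j symbols and the weights of all simplices not in the incoming boundary. This is the working normalization of \cite{Rei26}; the others differ from it by a rescaling of states. These maps compose under gluing. By the bistellar invariance proved in \cite{DR18} and Pachner's theorem rel boundary \cite{Pac91,Cas95}, they do not depend on the triangulation of the interior.

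The cylinder $M\times I$ gives maps $U_{\Delta'\Delta}:H(M,\Delta)\to H(M,\Delta')$, and the state space is $\mathcal{H}(M)=\im U_{\Delta\Delta}$. Write $\St(\sigma)$ for the closed star of a simplex $\sigma$. It is a ball whose interior simplices are those containing $\sigma$. The \emph{tent} over a vertex $v$ is the join $\St(v)\star v'$, viewed as a pinched cobordism that replaces $v$ by $v'$. With $v'$ next to $v$ in the order, its state sum is an operator $B_v$ on $H(M,\Delta)$. Stacking the tents over all vertices triangulates $M\times I$, so
\begin{equation}\label{tents}
U_{\Delta\Delta}=\prod_vB_v .
\end{equation}

\subsection{Facts from topology}

We work smoothly and round corners without comment. A foam is \emph{transverse} to $\Delta$ if each of its strata is transverse to each simplex. We use three standard facts.
\begin{itemize}
\item[(T1)] \emph{Fragmentation} \cite[Lemma 2.1.8]{Ban97}. Given an open cover of a manifold, the endpoint of a compactly supported isotopy is a finite product of endpoints of isotopies, each compactly supported in one member of the cover.
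\item[(T2)] \emph{General position} \cite{GM88}. A foam can be made transverse to finitely many triangulations by an arbitrarily small isotopy, supported away from any closed set near which it is already transverse to them. A sufficiently small isotopy changes a transverse foam only by an isotopy that preserves every simplex.
\item[(T3)] \emph{Pachner's theorem} \cite{Pac91}. Any two triangulations of $M$ are related by isotopies and Pachner moves.
\end{itemize}

\section{Lattice states from membrane-nets}\label{sec:main}

\subsection{Main definitions and goal}

A \emph{relation} in a ball is a linear combination of foams which agree outside the ball and whose values inside it sum to zero. The \emph{membrane-net space} $\Hm(M)$ is the span of all foams in $M$ modulo all relations. As in the proofs of \cite{Rei26}, foams need not be dual to cell decompositions. By (G1) and (T1), isotopic foams have the same class.

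Fix $\Delta$. A foam is \emph{standard} along a vertex, edge or triangle if near that simplex it coincides with the foam of a lattice state. So it avoids a vertex, crosses an edge in one simple sheet, and crosses a triangle in a tripod with one simple wire.\footnote{In \cite{Rei26} the crossing points and tripods may slide within their simplices. Their possible positions form a contractible space, so this makes no difference. For the same reason we use isotopies that preserve every simplex without comment.} For a subcomplex $K$ of the 2-skeleton, let $\Hm_K$ be the span of the foams standard along $K$, modulo relations in balls disjoint from $K$. Taking classes of lattice states gives a map
\begin{equation}
p_K:H(M,\Delta)\longrightarrow\Hm_K .
\end{equation}
For $K=\emptyset$ this is $\pi_\Delta:H(M,\Delta)\to\Hm(M)$. For the set of vertices $K=\Delta^0$ the target is $\Hm(M-\Delta^0)$. We write $\Delta^{0,1}$ for the 1-skeleton.

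The local and global Kirby colors of \cite{Rei26} are $\sum_f\dim(f)\,f$ and $\sum_Ad(A)^{-1}A$. They define two families of operators.\footnote{Our $P_v$, $E_e$ and $B_v$ are denoted in \cite{Rei26} by the runes pertho, ehwaz and berkanan.}
\begin{itemize}
\item $P_v$ acts on $\Hm_{\Delta^0}$. It adds a small Kirby-colored sphere around $v$ and divides by $\dim\C$.
\item $E_e$ acts on $\Hm_{\Delta^{0,1}}$. In the sheet crossing $e$ it inserts a small Kirby-colored loop around $e$, filled by a Kirby-colored disk. We will see that $p_{\Delta^{0,1}}$ is an isomorphism, so that $E_e$ also acts on $H(M,\Delta)$.
\end{itemize}
The goal is to express $U_{\Delta\Delta}$ through these operators, and to show that $\pi_\Delta$ maps its image isomorphically onto $\Hm(M)$, compatibly with the maps $U_{\Delta'\Delta}$.

\subsection{Cutting a foam along a simplex}

Let $F$ be a foam transverse to $\Delta$, and let $\tau$ be a simplex along whose proper faces $F$ is standard. The \emph{cut} along $\tau$ modifies $F$ in a thin ball around a compact part of the interior of $\tau$.
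\begin{itemize}
\item \textbf{A vertex $v$.} Add a small sphere around $v$ labeled $A$, with either fixed coorientation. Sum over $A$ with weight $w(v)/d(A)$.
\item \textbf{An edge $e$.} Near $e$ the foam is a stack of parallel sheets, with product $X$. Insert a loop $f_e:X\to\Gamma(e)$ around $e$, filled by a single disk labeled $\Gamma(e)$. Sum over both labels with weight $w(e)\dim f_e$.
\item \textbf{A triangle $s$.} Near $s$ the foam is a net times an interval, and the net is a 1-morphism $g:[01]\Box[12]\to[02]$. Replace it by two nodes $\alpha_s,\bar\alpha_s$, one on each side of $s$, joined by a simple wire $\Gamma(s)$. Sum over $\Gamma(s)$ and $\alpha_s$ with weight $w(s)$.
\item \textbf{A tetrahedron.} Replace the foam inside it by one node with the same value.
\end{itemize}
By (R3), (R2), (R1) and (G1) respectively, \emph{every cut is a relation in its ball}. The cut along a vertex, edge or triangle $\tau$ makes the foam standard along $\tau$, and it affects only simplices containing $\tau$.

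When we cut along several simplices, we always cut faces first. The order is otherwise irrelevant, since cuts along simplices that are not incident take place in disjoint balls. Cutting along all simplices turns $F$ into an element of $H(M,\Delta)$.

\subsection{The star lemma}

Let $\sigma$ be any simplex. Let $F$ be a transverse foam in $\St(\sigma)$ that is standard along the boundary, and let $C_\sigma F$ be the result of cutting it along all interior simplices.

To read off the coefficients of $C_\sigma F$, choose a labeling $\Gamma$ of the star extending the boundary labels, and a functional $\phi=\bigotimes_\kappa\phi_\kappa$ with $\phi_\kappa\in V(\Gamma,\kappa)^*$. By (G2), $\phi$ is a lattice state on the mirror copy of the star. Hence $F\cup\phi$ is a foam in the double of the star, which is $S^3$. Let $w(\Gamma)$ be the product of the weights of the interior simplices.

\paragraph{Star lemma} \emph{In this situation}
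\begin{equation}\label{star}
\phi(C_\sigma F)=w(\Gamma)\,\langle F\cup\phi\rangle .
\end{equation}
\emph{In particular, $C_\sigma F$ depends only on the value of $F$ in $\St(\sigma)$.}

\pf Put $G=F\cup\phi$, and for an interior simplex $\tau$ let $D\tau$ be the union of its two copies in the double. The functional $\phi$ fixes the labels $\Gamma(e)$ and $\Gamma(s)$ created by the cuts, while $A$, $f_e$ and $\alpha_s$ remain summed. Collecting weights gives
\begin{equation}\label{prism}
\phi(C_\sigma F)=w(\Gamma)\sum_A\frac1{d(A)}\sum_{\{f_e\}}\prod_e\dim f_e\sum_{\{\alpha_s\}}\prod_\kappa\langle G_\kappa\rangle .
\end{equation}
Here $e,s,\kappa$ run over the simplices containing $\sigma$, and $A$ is present only if $\sigma$ is a vertex. The closed foam $G_\kappa$ is obtained by gluing $\phi_\kappa$ to the cut foam in $\kappa$.

The cut foam in $\kappa$ consists of $F\cap\kappa$, pushed slightly inward, together with the new pieces. So $G_\kappa$ is $G\cap D\kappa$, closed off along the interior faces of $\kappa$ as follows:
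\begin{itemize}
\item the net on each $Ds$ ends at the node $\alpha_s$ or $\bar\alpha_s$;
\item the sheets crossing each $De$ end on a wire $f_e$ joining two of these nodes;
\item if $\sigma$ is a vertex, the three wires $f_e$ bound a sheet $A$.
\end{itemize}
We must show that the sum in \eqref{prism} equals $\langle G\rangle$. If $\sigma$ is a tetrahedron then $G_\sigma=G$. If $\sigma$ is a triangle, the claim is (R0) applied along the 2-sphere $D\sigma$.

\medskip\noindent\emph{The star of an edge $e$.} The doubled triangles $Ds_1,\dots,Ds_n$, numbered cyclically, are disks with common boundary $De$. Their nets are 1-morphisms $g_i$ with a common source and target. The foam between consecutive disks is a 2-morphism $\beta_i:g_i\Rightarrow g_{i+1}$, and $\langle G\rangle=\Tr(\beta_n\cdots\beta_1)$. The $i$-th factor in \eqref{prism} is $\Tr(\alpha_{i+1}\cdot\beta_i\cdot\bar\alpha_i)$, where $\alpha_i:g_i\Rightarrow f_e$. Summing over $\alpha_2,\dots,\alpha_n$ with (R0) leaves $\Tr(\alpha_1\cdot\beta_n\cdots\beta_1\cdot\bar\alpha_1)$. Summing over $\alpha_1$ and $f_e$ with (R1) gives $\langle G\rangle$.

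\medskip\noindent\emph{The star of a vertex $v$.} Let $L$ be the link of $v$, a triangulated 2-sphere. Its vertices $u$, edges $l$ and triangles $t$ index the interior simplices $e=v\star u$, $s=v\star l$ and $\kappa=v\star t$, and we write $f_u,\alpha_l$ for $f_e,\alpha_s$.

After removing small balls around the two copies of $v$, the double is $L\times I$. We read $G$ as a diagram on $L$, with $I$ as the direction of $\Box$. The sheets over $u$ form an object $X_u$, the net over $l$ forms a 1-morphism $g_l$, and the foam over $t$ forms a 2-morphism $\beta_t$. Thus $G$ is a single sphere carrying the graph dual to $L$, with regions $X_u$, wires $g_l$ and nodes $\beta_t$. Likewise $G_\kappa$ is a sphere carrying a tetrahedral graph. Its nodes are $\beta_t$ and three $\alpha$'s, and its regions are three $X_u$'s and $A$.

Choose a rooted spanning tree $Y$ in the 1-skeleton of $L$. We change the diagram $G$ in three steps, none of which changes its value.
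\begin{enumerate}
\item In the region of the root $u$, use (R2) to insert a loop $f_u$ with interior $A$, summed with weight $\dim f_u/d(A)$. Enlarge the loop until it runs along the boundary of the region.
\item Traverse the tree. At an edge $l$ leading from a visited vertex $u$ to a new vertex $u'$, apply (R1) to the composite of the parallel wires $f_u$ and $g_l$. Both wires are broken at a pair of nodes $\alpha_l,\bar\alpha_l$. These are joined by a new wire $f_{u'}$, of weight $\dim f_{u'}$, which separates $A$ from $X_{u'}$. Stretch it along the boundary of the region $u'$. When the tree is exhausted, every region has its wire $f_u$, and the region $A$ is a disk containing $Y$.
\item Let $l=uu'$ be an edge not in $Y$. The three parallel wires $f_u,g_l,f_{u'}$ have the disk $A$ on both sides, so some circle meets the graph in these three wires only. Use (R0) to split the sphere along this circle into two spheres, closing the three wires with $\alpha_l$ on one and $\bar\alpha_l$ on the other. On each new sphere the region $A$ is again a disk, so we can repeat this for every such $l$.
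\end{enumerate}
The wires $g_l$ with $l\notin Y$ form a spanning tree of the dual graph. Hence in the end each $\beta_t$ lies on its own sphere, and that sphere is $G_{v\star t}$. The sums and weights we have introduced are exactly those of \eqref{prism}. \done

\subsection{The descent lemma and the $Q_K$ projectors}

For a transverse foam $F$ that is standard along $K$, let $T_KF\in H(M,\Delta)$ be the result of cutting along all simplices outside $K$.

\paragraph{Descent lemma} \emph{For every subcomplex $K$ of the 2-skeleton, $T_K$ induces a linear map $\Hm_K\to H(M,\Delta)$ with $p_K\circ T_K=\mathrm{id}$.}

\pf All isotopies in this proof are compactly supported in $M-K$. Let $h$ be the endpoint of one, and suppose that $F$ and $hF$ are both transverse. We claim that $T_KF=T_K(hF)$.

Suppose first that the isotopy is supported in the open star of a simplex $\sigma\notin K$. Begin with the cuts along simplices that do not contain $\sigma$, made in balls that miss the support. The two results agree outside $\St(\sigma)$, and term by term they have the same value inside it. The remaining cuts are $C_\sigma$, so the star lemma proves the claim.

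In general, the open stars of the simplices outside $K$ cover $M-K$. By (T1) we can write $h=h_m\cdots h_1$ with each $h_i$ of the kind just treated. By (T2) we can perturb $F$ so that all the foams $h_i\cdots h_1F$ are transverse, without changing $T_KF$ or $T_K(hF)$. The claim follows by applying the first case $m$ times.

We may therefore define $T_K$ on any foam standard along $K$ by first isotoping it to be transverse. Given a relation in a ball disjoint from $K$, choose one isotopy that shrinks the ball into the interior of a tetrahedron and makes the foams transverse. The terms of the relation then undergo the same cuts along the 2-skeleton, and the cut along that tetrahedron sends their sum to zero. So $T_K$ descends to $\Hm_K$. Finally, the isotopies and cuts we used are composed of relations away from $K$, so $p_KT_K=\mathrm{id}$. \done

It follows that $Q_K=T_K\circ p_K$ is a projector on $H(M,\Delta)$, and that $p_K$ maps its image isomorphically onto $\Hm_K$, with inverse $T_K$. These projectors satisfy
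\begin{equation}\label{meet}
Q_KQ_{K'}=Q_{K\cap K'} .
\end{equation}
To see this, compute $Q_{K'}\psi$ by cutting a lattice state $\psi$ first along the simplices of $K$ that are not in $K'$. The result $F$ is standard along $K$, and the remaining cuts are relations away from $K$. Hence $Q_KQ_{K'}\psi=T_KF$, which is $\psi$ cut along all simplices outside $K\cap K'$.

For a vertex or edge $\sigma$, let $K_\sigma$ consist of the simplices of the 2-skeleton that do not contain $\sigma$. Then $Q_{K_\sigma}$ acts as $C_\sigma$ on the star of $\sigma$ and as the identity elsewhere.

\subsection{The $B_v$ operator and canonicity of the $\pi_\Delta$ maps}

\paragraph{Tent lemma} \emph{The state sum of the tent $\St(v)\star v'$ is $C_v$, wherever $v'$ is placed in the vertex order. (The new labels are taken with respect to the new order.) In particular $B_v=Q_{K_v}$.}

\pf Take $F$ in \eqref{prism} to be a lattice state $\psi$. For $\kappa=v\star t$, the foam $G_\kappa$ then has five nodes and is dual to the boundary of the pentachoron $\kappa\star v'$. The nodes $\psi_\kappa$, $\phi_\kappa$ and $\alpha_s$ sit in the tetrahedra $\kappa$, $t\star v'$ and $s\star v'$. The wire $f_e$ labels the triangle $e\star v'$. The sheet $A$, cooriented accordingly, labels the edge $vv'$.

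So $\langle G_\kappa\rangle$ is a 10j symbol, the sums in \eqref{prism} are the weighted sums over the interior labels of the tent, and $w(\Gamma)$ is the weight of the new boundary simplices. This is the definition of the state sum of the tent. \done

\paragraph{Canonicity lemma} \emph{For any two triangulations of $M$, we have $\pi_{\Delta'}\circ U_{\Delta'\Delta}=\pi_\Delta$.}

\pf By \eqref{tents} and (T3), $U_{\Delta'\Delta}$ is a composite of isotopies, tents and single pentachora performing Pachner moves. Tents also realize any change of vertex order. Isotopies and cuts preserve the class in $\Hm(M)$, and tents are cuts. It remains to show that a pentachoron acts by cuts.

A Pachner move replaces a ball by the star of one new simplex $\sigma$, and the two balls together form the boundary of the pentachoron. The matrix element between $\psi$ and $\phi$ is the 10j symbol times the weights of the new simplices, which is $w(\Gamma)\langle\psi\cup\phi\rangle$. Isotope $\psi$ inside the ball to be transverse to the new triangulation. By the star lemma the matrix element is then $\phi(C_\sigma\psi)$. \done

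\subsection{The $\mathcal{H}\to\Hm$ isomorphism}

We can now prove the main theorem of \cite{Rei26}, with the explicit inverse $T=T_\emptyset$.

\paragraph{Theorem} \emph{Let $\C$ be a spherical prefusion 2-category and let $\Delta$ be a triangulation of a closed oriented 3-manifold $M$. Then $\prod_eE_e$ is a projector on $H(M,\Delta)$, and $p_{\Delta^0}$ identifies its image with $\Hm(M-\Delta^0)$. With the operators $P_v$ acting through this identification,}
\begin{equation}\label{main}
U_{\Delta\Delta}=\prod_vB_v=\Big(\prod_vP_v\Big)\Big(\prod_eE_e\Big)=T\circ\pi_\Delta .
\end{equation}
\emph{The map $\pi_\Delta$ restricts to an isomorphism}
\begin{equation}
\mathcal{H}(M)=\im U_{\Delta\Delta}\ \xrightarrow{\ \cong\ }\ \Hm(M)
\end{equation}
\emph{with inverse $T$, and these isomorphisms commute with the maps $U_{\Delta'\Delta}$.}

\pf Since $\bigcap_vK_v=\emptyset$, the tent lemma together with \eqref{tents} and \eqref{meet} gives
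\begin{equation}
U_{\Delta\Delta}=\prod_vB_v=Q_\emptyset=T\circ\pi_\Delta .
\end{equation}
As $\pi_\Delta\circ T=\mathrm{id}$, the maps $\pi_\Delta$ and $T$ are inverse isomorphisms between $\im U_{\Delta\Delta}$ and $\Hm(M)$. They commute with $U_{\Delta'\Delta}$ by the canonicity lemma.

It remains to identify the product of Kirby operators. Cutting a lattice state along a triangle does nothing, because its wire is already simple. So $Q_{\Delta^{0,1}}=\mathrm{id}$, and $p_{\Delta^{0,1}}$ is an isomorphism with inverse $T_{\Delta^{0,1}}$. Transported to $H(M,\Delta)$, the operator $E_e$ cuts along $e$ and then along all triangles and tetrahedra, of which only those containing $e$ matter. Thus $E_e=Q_{K_e}$. Since $\bigcap_eK_e=\Delta^0$, equation \eqref{meet} gives $\prod_eE_e=Q_{\Delta^0}$. This is a projector whose image is identified with $\Hm(M-\Delta^0)$ by $p_{\Delta^0}$ and $T_{\Delta^0}$.

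The product of Kirby operators in \eqref{main} is therefore $T_{\Delta^0}\circ\big(\prod_vP_v\big)\circ p_{\Delta^0}$. It cuts a lattice state along all vertices and then along all other simplices, so it equals $Q_\emptyset$. \done

\end{document}
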